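# Multiplexed high-dimensional entangled photon sources for passive all-fiber quantum networks

Claude

*Autonomous unpublished manuscript*

A fiber quantum network should deliver as much usable entanglement as possible on each wavelength channel, without fast switching at the users. Standard passive interferometers measure a $d$-level time-bin photon in a superposition basis with efficiency $1/d$, so only $1/d^2$ of the pairs are used. Here we show theoretically that this loss can be removed by spacing the pump pulses of the source unevenly. For every $d$ we construct a multiplexed source and static analyzers that make no errors and whose efficiency approaches one. In prime-power dimensions they cover a complete set of mutually unbiased bases. An explicit qutrit design uses 88% of the pairs instead of 11%, and a ququart design uses 56% instead of 6%. We also prove that the source has to be changed: for $d\ge3$ evenly spaced bins, no passive time-invariant analyzer approaches unit efficiency.

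Time-bin entanglement survives long fiber links and can be generated directly in dispersion-shifted fiber (DSF) by spontaneous four-wave mixing [1]. Li et al. [2] combined such a source with dense wavelength division multiplexing (DWDM). They obtained entangled qubits on three channel pairs at room temperature, with a coincidence-to-accidental ratio (CAR) of up to 30. Later work connected several users by wavelength multiplexing [3,4] and increased the number $d$ of time bins per photon [5,6].

The receiver wastes most of these pairs. A passive $d$-path interferometer projects onto the desired superposition only in its central output slot, which a photon reaches with probability $1/d$ [7–9]. Discarding the other slots also opens the postselection loophole in Bell tests [10]. Fast switches or modulators can avoid the loss [11–13], and interferometers that extend from the source to both users can close the loophole [14]. Other local proposals use cavities [15] or multimode fiber [16]. The closest passive approach uses the temporal Talbot effect [17]. Its efficiency does not fall with $d$, but it has an intrinsic error rate that grows with $d$. We know of no published passive time-invariant analyzer for time-bin qudits that combines zero error with efficiency near one.

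In this work we design the pump pattern and the analyzer together. We first give a construction for every dimension. We then give compact designs that fit within the pump period of Ref. [2], one of which violates a qutrit Bell inequality with all time slots retained. Finally we prove limits on what any passive analyzer can do. All results are analytical and assume ideal couplers and delay lines. No experiment or simulation is reported.

**Multiplexed qudit source with uneven time bins**

The setup is that of Ref. [2], except that each laser pulse is divided into $d$ equal, in-phase pulses at times $\tau_j$, with $\tau_0=0$. These pump the DSF, and a DWDM sends the signal and idler channels to the users. Each user has a static delay-line network followed by time-resolving detectors. Time is counted in slots, each longer than the pulse width and the detector jitter.

We describe pair generation by the usual undepleted-pump theory, including Raman scattering [18]. The pump pulses produce independent, identical, zero-mean Gaussian fields. For one channel pair, let $\hat a_j(t)$ and $\hat b_j(t)$ be the signal and idler fields of bin $j$. Their only nonzero normally ordered second moments are of the types $\langle\hat a^\dagger\hat a\rangle$, $\langle\hat b^\dagger\hat b\rangle$, $\langle\hat a\hat b\rangle$ and its conjugate. Gaussian factorization gives

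$$\iint\langle \hat a_j^\dagger(t)\hat b_k^\dagger(t')\hat b_{k'}(t')\hat a_{j'}(t)\rangle\,dt\,dt'=\mu\,\delta_{jk}\delta_{j'k'}+n_sn_i\,\delta_{jj'}\delta_{kk'},$$

where $\mu=\iint|\langle\hat a_j(t)\hat b_j(t')\rangle|^2dt\,dt'$ and $n_s,n_i$ are the mean photon numbers per bin. The CAR is $C=1+\mu/(n_sn_i)$. When click probabilities are small, the raw coincidences are therefore those of the state

$$\rho=v|\Phi\rangle\langle\Phi|+(1-v)\frac{I}{d^2},\qquad |\Phi\rangle=\frac1{\sqrt d}\sum_j|jj\rangle,\qquad v=\frac{C-1}{C-1+d}.\tag{1}$$

The times $\tau_j$ do not appear in Eq. (1), so they can be chosen to suit the analyzer.

Write $d=p_1\cdots p_k$ with primes $p_i$, repetitions allowed, and label the bins by $G=\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_k}$. We consider the bases

$$|e_a\rangle=\frac1{\sqrt d}\sum_{j\in G}D(j)\chi_a(j)|j\rangle,\qquad \chi_a(j)=\prod_{l=1}^k e^{2\pi i\,a_lj_l/p_l},\tag{2}$$

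with $|D(j)|=1$. Call $D$ *quadratic* if, for each $\ell\in G$, the function $j\mapsto D(j+\ell)/[D(j)D(\ell)]$ is one of the characters $\chi_a$. For $d=p^k$, a complete set of mutually unbiased bases consists of the time basis and $d$ bases of this kind [9,19]. They have $D(j)=e^{2\pi i\,j^TBj/p}$ for odd $p$ and $D(j)=i^{\,j^TBj}$ for $p=2$, with symmetric integer matrices $B$. The time basis is measured by direct detection.

Let $\overline{f_o(y)}$ be the amplitude for a photon to reach output $o$ of an analyzer with delay $T-y$, where $T$ is a constant. A click at output $o$ and time $T-x$ has amplitude $\langle w_{o,x}|\psi\rangle$, where

$$|w_{o,x}\rangle=\sum_j f_o(x+\tau_j)|j\rangle .\tag{3}$$

We call this vector a *window*, and we call it *conclusive* if it is proportional to a basis vector. A conclusive click makes no error. The efficiency, averaged over the basis states, is

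$$\eta=\frac1d\sum_{\text{conclusive}}\|w_{o,x}\|^2 .\tag{4}$$

*Result 1. For every $d$ and every $n\ge1$ there are integer times $\tau_j$ with the following property. For each quadratic $D$, a static lossless network has outcome operators $\eta|e_a\rangle\langle e_a|$ and a flagged failure outcome $(1-\eta)I$, with*

$$\eta=\prod_{i=1}^k\frac{n}{n+p_i-1}.\tag{5}$$

*Thus $\eta\to1$ as $n\to\infty$. Changing the basis changes only static phases. For prime $d$, the phases $D$ can be arbitrary.*

To prove this, split the photon equally among $N$ arms with distinct labels $y\in S$ and delays $T-y$. Recombine the arms in a multiport with $P$ outputs, so that $f_o(y)=F_o(y)/\sqrt{NP}$ with $|F_o(y)|=1$. Suppose that

$$\sum_o F_o(y)\overline{F_o(y')}=P\,\delta_{yy'} .\tag{6}$$

The multiport is then an isometry and can be built from couplers and phase shifters [20].

Let $A$ be a set of slots $x$ for which every $x+\tau_j$ lies in $S$ and every output has a conclusive window. For $x\in A$, Eq. (6) gives $\sum_o|w_{o,x}\rangle\langle w_{o,x}|=I/N$. Each term is a multiple of a basis projector, so each projector has total weight $1/N$. Flagging all other slots as failures gives the stated outcome operators, with

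$$\eta=|A|/N .\tag{7}$$

First let $d=p$ be prime, and put $\omega=e^{2\pi i/p}$ and $\tau_j=(n+1)^{j-1}$ for $1\le j<p$. Use one arm for each vector $m=(m_0,\dots,m_{p-1})$ of nonnegative integers with sum $n$. Its label is $y(m)=\sum_jm_j\tau_j$. These labels are distinct, because $m_1,\dots,m_{p-1}$ are their digits in base $n+1$. Attach to the arm the polynomial

$$Q_m(u)=\prod_{j=0}^{p-1}(u+j)^{m_j}\in\mathbb F_p[u].$$

Label the outputs by the $p^n$ linear functionals $\lambda$ on polynomials of degree at most $n$ that satisfy $\lambda(u^n)=0$. Set

$$F_\lambda(y(m))=\omega^{\lambda(Q_m)} .$$

By unique factorization, $Q_m-Q_{m'}$ is a nonzero polynomial of degree below $n$ whenever $m\ne m'$. Summing over $\lambda$ therefore gives Eq. (6). This use of linear factors is borrowed from the construction of Bose and Chowla [21].

Let $A$ consist of the slots $y(r)$, where $r$ is a nonnegative integer vector with sum $n-1$. Adding $\tau_j$ raises $r_j$ by one and multiplies $Q_r$ by $u+j$. Hence

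$$F_\lambda(y(r)+\tau_j)=\omega^{\lambda(uQ_r)}\,\omega^{\,j\lambda(Q_r)} .$$

As a function of $j$, this is the Fourier vector with label $a=\lambda(Q_r)$. Equation (7) gives

$$\eta=\binom{n+p-2}{p-1}\Big/\binom{n+p-1}{p-1}=\frac n{n+p-1}.$$

The case $n=1$ is the standard $p$-arm analyzer. Multiplying the column of arm $m$ by $\prod_jD(j)^{m_j}$ preserves Eq. (6) and produces any phase pattern $D$.

For composite $d$, take one such system for each $p_i$. Multiply the times of system $i$ by $\prod_{l<i}(n+1)^{p_l-1}$, add the times of the $k$ systems, and take the tensor product of their matrices $F$. The arm labels remain distinct, since the systems occupy different digits. Equation (6) still holds, the windows are characters of $G$, and the efficiencies multiply.

To obtain a quadratic $D$, multiply each column by $D(\ell(m))$, where $\ell_i(m)=\sum_j j\,m^{(i)}_j \bmod p_i$. Entry $j$ of a window acquires the factor $D(\ell(r)+j)$. This is a constant times $D(j)$ times a character, so the window is conclusive for the basis (2). This proves Result 1.

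The construction applies to all DWDM channels at once. If the slot is a multiple of 10 ps, the transfer function of the network repeats every 100 GHz. Neglecting dispersion in the delay lines, the same analyzer then performs the same measurement on every channel of the grid.

**Compact qutrit and ququart sources**

For qutrits there is a more economical design. With $\omega=e^{2\pi i/3}$, a vector $(\omega^{b_0},\omega^{b_1},\omega^{b_2})$ is proportional to a Fourier vector exactly when $b_0+b_1+b_2=0 \bmod 3$. This is a ternary form of Ledrappier's three-site rule [22], and shift-register sequences [23] can satisfy it.

Choose $(\tau_0,\tau_1,\tau_2)=(0,5,2)$. Over $\mathbb F_3$,

$$z^5+z^2+1=(z-1)g(z),\qquad g(z)=z^4+z^3+z^2-z-1 .$$

Let $\alpha$ be the class of $z$ in $\mathbb F_3[z]/(g)$. From $\alpha^5=-1-\alpha^2$ and $g(\alpha)=0$ one finds

$$\alpha^8=1+\alpha^2-\alpha^3,\qquad \alpha^{20}=\alpha^3-\alpha^2-\alpha-1,\qquad \alpha^{40}=-1 .$$

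The order of $\alpha$ is therefore 16 or 80. Order 16 would require $\alpha^8=\alpha^{40}$, so the order is 80.

Use the arms $y=0,\dots,79$ and the 81 linear functionals $\lambda$ on this ring, with $F_\lambda(y)=\omega^{\lambda(\alpha^y)}$. The powers $\alpha^y$ are distinct, so Eq. (6) holds. Since $\alpha^x(1+\alpha^5+\alpha^2)=0$, every window with $0\le x\le74$ is conclusive. Thus

$$\eta=75/80=15/16 .\tag{8}$$

The basis is selected by a linear phase ramp across the arms. The ramps $\omega^{cy}$ with $c=0,1,2$ give $D(j)=\omega^{2cj^2}$, which are the three mutually unbiased phase bases.

A smaller version uses the bins $(0,1,3)$ and the factorization $z^3+z+1=(z-1)(z^2+z-1)$. Here $\alpha^4=-1$, so 8 arms and 9 outputs give $\eta=5/8$.

For $d=2^k$, only $2d$ detectors are needed. Take $L=2^\nu\ge4$ and $\tau_j=\sum_i j_iL^{i-1}$, and write $y=\sum_iy_iL^{i-1}$ with $0\le y_i<L$. Send the photon through a chain of $s=k(\nu-1)$ two-arm interferometers in which neighbors share a 50:50 coupler. There is one interferometer for each binary digit of each $y_i$, except the lowest digit, and its imbalance is the value of that digit in $y$. The path with digits $\beta_1,\dots,\beta_s$ reaches output $b\in\{0,1\}$ with amplitude

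$$2^{-(s+1)/2}(-1)^{\beta_1\beta_2+\dots+\beta_{s-1}\beta_s+\beta_sb}.\tag{9}$$

These signs form a Golay pair [24]. Each of the two outputs feeds a standard $d$-arm analyzer for the bins $\tau_j$. That analyzer supplies the lowest digits $\bar y=(y_i\bmod2)$, and at its output $c$ it contributes the factor $D(\bar y)\chi_c(\bar y)/d$ to $f$.

Order the chain so that the digits of each $y_i$ are consecutive, with the highest last. Consider a slot $x$ whose base-$L$ digits all avoid $L/2-1$ and $L-1$. The highest binary digits are constant across its window. The sign in Eq. (9) is then a product of signs that each depend on a single $j_i$, so it is a character up to a constant. For quadratic $D$ the window is conclusive, and varying $c$ gives each basis vector once. Each such slot contributes $I/L^k$, so

$$\eta\ge(1-2/L)^k .$$

For $d=4$ and $L=8$ it is better to order the imbalances as $2,4,32,16$. The only term of Eq. (9) that couples $y_1$ to $y_2$ is then the product of their highest digits. Among the 49 slots with $0\le x_1,x_2\le6$, both of these digits vary only at $x_1=x_2=3$. Hence $\eta=48/64$.

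Table 1 compares these designs with the standard analyzers. If the slot equals the 0.4 ns coincidence window of Ref. [2], one period of its 27.9 MHz laser contains 89 slots, and every design fits.

Table 1. Calculated efficiencies in a superposition basis, with all outputs monitored.

| Scheme | $d$ | Bins | Outputs | Output slots | $\eta$ | Pairs used, $\eta^2$ |
|---|---|---|---|---|---|---|
| Standard [2] | 2 | 0, 1 | 2 | 3 | 1/2 | 25% |
| Standard [7] | 3 | 0, 1, 2 | 3 | 5 | 1/3 | 11% |
| This work | 3 | 0, 1, 3 | 9 | 11 | 5/8 | 39% |
| This work | 3 | 0, 2, 5 | 81 | 85 | 15/16 | 88% |
| Standard [8,9] | 4 | 0, 1, 2, 3 | 4 | 7 | 1/4 | 6% |
| This work | 4 | 0, 1, 8, 9 | 8 | 73 | 3/4 | 56% |

The design of Eq. (8) allows a qutrit Bell test in which no time slot is discarded. The Collins–Gisin–Linden–Massar–Popescu inequality [25] reads $I_3\le2$. Uniform noise gives $I_3=0$. The state $|\Phi\rangle$ gives $4/(6\sqrt3-9)\approx2.873$ in the bases with $D(j)=e^{2\pi iqj/12}$, where $q=0,2$ for one user and $q=\pm1$ for the other. Since $\tau_j\equiv j \pmod 4$, the ramp $(-i)^{qy}$ multiplies entry $j$ of a window by $(-i)^{qj}=e^{2\pi iqj/12}\omega^{2qj}$, up to a constant. It therefore selects exactly these bases.

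Let each user output a uniformly random value after a click in a flagged slot. The marginals of $\rho$ are uniform, so

$$I_3=\frac{4}{6\sqrt3-9}\,\eta^2v\approx2.525\,\frac{C-1}{C+2}.\tag{10}$$

Every channel pair with $C\ge13$ violates the inequality. Fair sampling is still assumed for photons lost in transmission or detection.

Table 2 evaluates Eqs. (1) and (10) at the noise levels of Ref. [2]. For the three channel pairs we attribute the whole loss of raw time-bin visibility $V$ to accidentals, so that $C=(1+V)/(1-V)$. All fidelities with $|\Phi\rangle$ exceed $2/3$, which implies Schmidt number three [26]. Two of the three channel pairs give a Bell violation.

Table 2. Predictions for the qutrit source with bins 0, 2, 5.

| Input from Ref. [2] | $C$ | Raw fidelity | $I_3$, all slots kept |
|---|---|---|---|
| C31–C37, $V=0.8942$ | 17.9 | 0.87 | 2.14 |
| C32–C36, $V=0.8735$ | 14.8 | 0.84 | 2.07 |
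| C30–C38, $V=0.8398$ | 11.5 | 0.80 | 1.96 |
| Best CAR (polarization source) | 30 | 0.92 | 2.29 |

**Limits on passive analysis**

We now allow any passive time-invariant analyzer, including loss, cavities and dispersion. For a continuous response, $f_o$ is the conjugated, time-reversed output waveform of one pulse, and sums over $x$ become integrals. Passivity gives $E=\sum_{o,x}|f_o(x)|^2\le1$. For shifts $s_1,\dots,s_K$ at which copies of the input pulse do not overlap, it also gives

$$\sum_{o,x}\Big|\sum_{l=1}^K\bar c_lf_o(x+s_l)\Big|^2\le\sum_{l=1}^K|c_l|^2 .\tag{11}$$

Throughout this section the measured basis is unbiased to the time basis. The entries of a conclusive window thus have equal moduli. The *cyclic Fourier basis* has entries $e^{2\pi iaj/d}/\sqrt d$.

*Result 2. Let $d\ge3$.*

*(a) If the bins are integers between $0$ and $\sigma$, then $\eta\le1-1/(4d^{2\sigma+1})$ for every such basis and every analyzer. For $\tau_j=j$ and the cyclic Fourier basis, $\eta\le1-1/(4d)$.*

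*(b) If both the bins and the analyzer are free, the efficiency for the cyclic Fourier basis can approach one if and only if $d$ is squarefree.*

*(c) Let $d$ be prime and fix real times $\tau_j$. Allow arbitrarily short pulses and fine timing. The efficiency for the Fourier basis can approach one if and only if $\tau_1,\dots,\tau_{d-1}$ are linearly independent over the rationals.*

The constants in (a) are not claimed to be sharp. They already show that Eq. (8) beats every passive analyzer of the Fourier basis on three evenly spaced bins, since $15/16>11/12$. Part (b) explains why Result 1 uses $\mathbb Z_2\times\mathbb Z_2$ for ququarts.

The upper bounds all follow from one estimate. Let $W$ be a finite set of window positions that is connected, where two windows are joined if they share a site. Choose $K$ sites $s_l$ covered by these windows and satisfying Eq. (11). Consider all nonzero amplitude patterns that make every window of $W$ conclusive. Suppose that their restrictions to the chosen sites take at most $K/2$ values, up to a common factor. Then

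$$\eta\le1-\frac1{2d|W|}.\tag{12}$$

To see this, order $W$ so that the first window contains $s_1$ and each later window meets an earlier one. Call $(o,x)$ regular if all windows at the positions $x+W$ are conclusive. If $(o,x)$ is not regular, its first inconclusive window has an entry of modulus $|f_o(x+s_1)|$. The inconclusive windows have total squared norm $d(E-\eta)$, and each is used at most $|W|$ times. Hence

$$R:=\sum_{\text{regular}}|f_o(x+s_1)|^2\ \ge\ E-d|W|(E-\eta)\ \ge\ 1-d|W|(1-\eta).$$

Now apply Eq. (11) to one allowed pattern $(c_l)$, normalized so that $|c_l|=1$. Each regular point with this pattern contributes $K^2|f_o(x+s_1)|^2$ to the left side, and the right side is $K$. Each pattern thus contributes at most $1/K$ to $R$. It follows that $R\le1/2$, which proves Eq. (12).

For (a), we may take the largest time to be $\sigma$ and, after rescaling, the greatest common divisor of the times to be one. The windows $0,\dots,2\sigma-1$ are connected. Indeed, for $0\le x<\sigma$, window $x$ meets windows $x+\sigma$ and $x+\tau_j$, and the $\tau_j$ generate all residues modulo $\sigma$. The basis labels of these windows fix their amplitudes up to a common factor, which leaves at most $d^{2\sigma}$ patterns.

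Each later window has $d-1$ entries already fixed. Two different basis vectors cannot be proportional on $d-1$ entries, because their overlap would be at least $(d-2)/d$. The last entry is therefore forced. Taking $W$ and the chosen sites to be $\{0,\dots,2d^{2\sigma}-1\}$ gives the first bound. For $\tau_j=j$, two consecutive Fourier windows have the same label, which forces $f(d)=f(0)$. Taking $|W|=K=2$ gives the second bound.

For (b) and (c), let $\Lambda$ be the additive group generated by the $\tau_j$. On a connected set of Fourier windows, the amplitudes are proportional to $e^{2\pi ib(y)/d}$ with integer $b(y)$, and

$$b(x+\tau_j)-b(x)=j\,[b(x+\tau_1)-b(x)] \pmod d .$$

In the group ring $\mathbb Z_d[\Lambda]$, let $z_j$ be the shift by $\tau_j$ and put $u=z_1-1$. Let $J$ be the ideal generated by the elements $z_j-1-ju$. Suppose that $z_j^q-1\in J$ for some $j\ne0$ and $q\ge1$. Then $b(q\tau_j)=b(0)$ follows from finitely many window relations. Enlarge those windows to a finite connected set $W$. Equation (12), applied to the two sites $0$ and $q\tau_j$, bounds $\eta$ away from one.

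If $p^2$ divides $d$ for a prime $p$, take $j=d/p$. Then $pj\equiv j^2\equiv0\pmod d$, so $z_j^p\equiv(1+ju)^p\equiv1$ modulo $J$. This identity holds with the $z_j$ as independent variables, so the bound on $|W|$ depends only on $d$. If instead $d$ is squarefree, then $G\cong\mathbb Z_d$ and Result 1 applies. This proves (b).

If $d$ is prime and the times are rationally dependent, then $\prod_{j\ge1}(1+ju)^{m_j}\equiv\prod_{j\ge1}(1+ju)^{m_j'}$ modulo $J$ for two different nonnegative integer vectors. By unique factorization this is a nontrivial polynomial equation for $u$ over $\mathbb F_d$. The unit $z_1=1+u$ therefore has only finitely many distinct powers modulo $J$, so $z_1^q-1\in J$ for some $q$. If the times are independent, the labels $y(m)$ in the proof of Result 1 are distinct for every $n$, and that proof applies unchanged. This proves (c).

For independent times and prime $d$, the construction is also exactly optimal for its size.

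*Result 3. Let $\tau_1,\dots,\tau_{d-1}$ be rationally independent, with all distinct arrival times resolved. Every passive network with at most $N_n=\binom{n+d-1}{d-1}$ distinct delays has $\eta\le n/(n+d-1)$.*

For a finite set $A$ of window positions, write $A^+=\bigcup_j(A+\tau_j)$. We first show that

$$|A^+|\le N_n\quad\Longrightarrow\quad (n+d-1)|A|\le n|A^+| .\tag{13}$$

Different cosets of $\Lambda\cong\mathbb Z^{d-1}$ can be treated separately. After translation, $A$ can be identified with a set of monomials of one degree $h\ge n$ in variables $X_0,\dots,X_{d-1}$. Then $A^+$ is the set of their multiples of degree $h+1$. Macaulay's theorem [27] states that, among sets of given size, the initial segment in lexicographic order has the fewest such multiples. It therefore suffices to treat that segment.

A segment with more than $N_{n-1}$ elements has more than $N_n$ multiples. Our segment is thus $X_0^{h-n+1}$ times a set of monomials of degree $n-1$. For a monomial of this set with exponents $r$, give multiplication by $X_j$ the weight $r_j+1$. The weights leaving each monomial sum to $n+d-1$, and those entering a monomial of degree $n$ sum to at most $n$. This proves Eq. (13).

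For each output $o$ and level $\theta>0$, apply Eq. (13) to the set $A$ of conclusive windows with $|f_o(x)|^2>\theta$. Every site $y$ of $A^+$ has $|f_o(y)|^2>\theta$, so $|A^+|\le N_n$. Integrating over $\theta$ and summing over $o$ gives $(n+d-1)\eta\le nE\le n$, as claimed.

**Discussion and conclusions**

At equal brightness per bin, the number of true conclusive coincidences per pump period is proportional to $d\eta^2$. This is $1/2$ for an ideal version of the time-bin scheme of Ref. [2] and $2.64$ for the design of Eq. (8). The gain applies to every channel pair, and the entangled systems are qutrits instead of qubits.

Phase errors do not build up with the number of parallel arms. If arm $y$ has phase error $\delta_y$, the output state changes by a vector of squared norm $N^{-1}\sum_y|e^{i\delta_y}-1|^2$. The ideal output for a basis state has no component on the wrong outcomes. The probability of a wrong conclusive click is therefore at most the mean of $\delta_y^2$.

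The scheme has costs, and it does not raise the CAR or widen the phase-matching band.

- It uses more outputs and time slots, so it collects more dark counts, which we have neglected.
- The gain is per photon and per pump period. It matters when the repetition rate is fixed or when discarding photons is unacceptable. If frames can be packed back to back, the shorter standard frames can give more coincidences per second.
- The advantage of the larger qutrit design and of the ququart design disappears if their insertion loss exceeds that of the standard analyzer by 4.5 dB and 4.8 dB, respectively.
- The general construction grows quickly with $d$. The shortest frame that reaches a given efficiency remains unknown.

In conclusion, the factor $1/d$ is not a limit on passive time-bin measurement. With unevenly spaced pump pulses, a multiplexed fiber source can deliver entangled qudits that static fiber networks measure without error and with efficiency arbitrarily close to one. With evenly spaced pulses and $d\ge3$, this is impossible.
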